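\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}

\begin{document}
\title[Restricted centralizers of $\pi$-elements]{A short proof of the theorem on restricted centralizers of $\pi$-elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a set of primes. Acciarri and Shumyatsky proved that a profinite group whose $\pi$-elements have finite or open centralizers is virtually a direct product of an abelian pro-$\pi$ group and a pro-$\pi'$ group. We give a short proof of this theorem. Like the original, it uses Zelmanov's theorem on torsion pro-$p$ groups, but it is otherwise elementary. It needs no BFC-type theorems, no commuting probability and no classification of finite simple groups, and it does not assume Shalev's theorem on restricted centralizers.
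\end{abstract}

\maketitle

\section{Introduction}

An element of a profinite group has restricted centralizer if its centralizer is finite or open. The study of this condition began with Shalev \cite{shalev}, who proved that imposing it on all elements forces the group to have an open abelian subgroup. Later work imposed it only on certain elements: values of a multilinear commutator word \cite{dms}, $p$-elements \cite{AS1}, $\pi$-elements \cite{AS2}, and $n$th powers \cite{AS3}. Here $\pi$ is a set of primes, and a $\pi$-element is one that topologically generates a pro-$\pi$ group. Our purpose is to give a short proof of the main result of Acciarri and Shumyatsky in \cite{AS2}.

\begin{theorem}\label{main}
Let $G$ be a profinite group and $\pi$ a set of primes. Suppose that $C_G(x)$ is finite or open for every $\pi$-element $x\in G$. Then some open subgroup of $G$ is a direct product $P\times Q$ of an abelian pro-$\pi$ group $P$ and a pro-$\pi'$ group $Q$.
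\end{theorem}

The proof in \cite{AS2} has two parts. The first treats groups in which all $\pi$-elements have open centralizers. It rests on a quantitative theorem about finite groups, obtained from BFC-type arguments and a probabilistic result of Detomi and Shumyatsky \cite{DS}. The second part reduces the general case to the first. It uses Zelmanov's theorem \cite{zelmanov}, Shalev's theorem, Hall subgroups, and the solubility of finite groups with a fixed-point-free automorphism, which depends on the classification of finite simple groups. The corresponding reduction for $n$th powers in \cite{AS3} uses the local finiteness of compact torsion groups and Khukhro's theorem on almost regular automorphisms of prime order.

We replace the entire first part by one observation (Lemma \ref{fc}). There is a $\pi$-element $a$ such that all $\pi$-elements near $a$ have the \emph{same} centralizer, and this subgroup then centralizes all $\pi$-elements near $1$. In the second part, we apply Zelmanov's theorem to Sylow subgroups and finish with the Frattini argument and an identity in a group ring. Shalev's theorem comes out as the case where $\pi$ contains all primes.

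The finite theorem of \cite{AS2} is thus no longer needed for Theorem \ref{main}. Since it is of independent interest, we give it a short proof too, with an explicit bound for the index. A quantity is called $n$-bounded if it is bounded above by a function of $n$ alone. The subgroup generated by the $\pi$-elements of a finite group $G$ is denoted by $O^{\pi'}(G)$.

\begin{theorem}\label{finite}
Let $G$ be a finite group in which every $\pi$-element has at most $n$ conjugates, and put $H=O^{\pi'}(G)$. Then $[H,H]$ has $n$-bounded order, and $[H,N]=[H,H]$ for some normal subgroup $N$ of index at most $n!$ in $G$.
\end{theorem}

Several ingredients are borrowed. Baire's theorem is applied to class sizes in \cite{shalev,AS1,AS2}, and choosing a class of maximal size is a device from the work of B. H. Neumann \cite{bhn} and Wiegold \cite{wie}. Elements of infinite order are handled as in \cite{AS2}. The choice of an element of least order with finite centralizer appears in \cite{AS3}. Other sources are indicated next to the relevant lemmas.

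Zelmanov's theorem is the only deep result we use, and the following consequence of it would suffice (see the end of Section 2).
\begin{itemize}
\item[(Z)] Every infinite pro-$p$ group has a nontrivial element with infinite centralizer.
\end{itemize}
Any proof of Theorem \ref{main} also proves (Z), since a counterexample to (Z) would satisfy the hypothesis with $\pi=\{p\}$ and have no open abelian subgroup. So the existence of a completely elementary proof comes down to a question that we leave open.
\medskip

\noindent{\it Can {\rm (Z)} be proved without the methods of the restricted Burnside problem?}
\medskip

Section 2 contains the proof of Theorem \ref{main} and Section 3 that of Theorem \ref{finite}. The two sections are independent.

\section{Proof of Theorem \ref{main}}

Subgroups of profinite groups are understood to be closed. Besides Sylow theory \cite[Section 2.3]{rz}, we use three results.
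\begin{itemize}
\item Baire's theorem: if a nonempty compact Hausdorff space is a countable union of closed sets, then one of them has nonempty interior.
\item The Schur--Zassenhaus theorem \cite[Section 2.3]{rz}: in a profinite group, a normal pro-$\pi$ subgroup with pro-$\pi'$ quotient has a complement. We need this only for central subgroups.
\item Zelmanov's theorem \cite{zelmanov}: a torsion pro-$p$ group is locally finite.
\end{itemize}

We begin with the case of open centralizers.

\begin{lemma}\label{fc}
The conclusion of Theorem \ref{main} holds if every $\pi$-element of $G$ has open centralizer.
\end{lemma}

\begin{proof}
The set $X$ of $\pi$-elements is closed in $G$, and it is the union of the closed sets $\{x\in X : |x^G|\leq k\}$ for $k\geq1$. By Baire's theorem, $|x^G|$ is bounded on some nonempty relatively open subset $O$ of $X$. Take $a\in O$ with $|a^G|$ as large as possible. Since $a^G$ is finite, every sufficiently small open normal subgroup $M$ of $G$ satisfies
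$$X\cap aM\subseteq O,\qquad M\leq C_G(a),\qquad a^G\cap aM=\{a\}.$$
Fix such an $M$, and let $y\in X\cap M$. As $a$ and $y$ commute, $ay$ is a $\pi$-element, and so $ay\in O$. If $g$ centralizes $ay$, then $a^g\in aM$, whence $a^g=a$. Thus $C_G(ay)\leq C_G(a)$, and the maximality of $|a^G|$ gives $C_G(ay)=C_G(a)$. Therefore $M$ centralizes both $a$ and $ay$, and so it centralizes $y$.

It follows that $P=X\cap M$ is a central pro-$\pi$ subgroup of $M$. It contains the Sylow $p$-subgroups of $M$ for all $p\in\pi$, so $M/P$ is pro-$\pi'$. By the Schur--Zassenhaus theorem $P$ has a complement $Q$ in $M$, and $M=P\times Q$.
\end{proof}

The next two lemmas concern fixed-point-free actions. The first combines the argument of \cite[Lemma 4.1]{AS1} with the usual lifting of fixed points in a coprime action.

\begin{lemma}\label{lift}
Let $p$ be a prime and $G$ a profinite group whose $p$-elements have finite order. Let $d$ be a $p$-element and $N$ an open normal subgroup such that $C_N(d)=1$. Then $N$ is a pro-$p'$ group, and $C_{N/K}(d)=1$ for every open normal subgroup $K$ of $G$ contained in $N$.
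\end{lemma}

\begin{proof}
Let $S$ be a Sylow $p$-subgroup of $G$ containing $d$, and suppose that $1\neq y\in S\cap N$. By Zelmanov's theorem $F=\langle d,y\rangle$ is a finite $p$-group. Its nontrivial normal subgroup $F\cap N$ meets $Z(F)$ nontrivially, contrary to $C_N(d)=1$. So the Sylow $p$-subgroup $S\cap N$ of $N$ is trivial.

Now let $xK\in N/K$ be fixed by $d$, and let $L\leq K$ be open and normal in $G$. The number of cosets of $L$ inside $xK$ is prime to $p$, so $d$ fixes one of them. Hence the closed set $\{z\in xK : [z,d]\in L\}$ is nonempty. By compactness these sets have a common point as $L$ varies. That point lies in $C_N(d)=1$, so $xK=K$.
\end{proof}

The second lemma is an easy special case of Thompson's theorem \cite{tho} on fixed-point-free automorphisms of prime order. We prove it directly, by the classical computation for a Frobenius group acting on a module (compare \cite[Theorem 3.4.4]{go}).

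\begin{lemma}\label{frob}
Let $p,q$ be primes, and let $1\neq M\leq N$ be normal subgroups of a finite group $G$, where $M$ is a $q'$-group. Suppose that $d\in G$ satisfies $C_N(d)=1$ and $[N,d^p]=1$. Then $C_M(e)\neq1$ for every $q$-element $e\in N$.
\end{lemma}

\begin{proof}
The $|N|$ conjugates of $d$ under $N$ are distinct, so they fill the coset $dN$. We may therefore replace $d$ by any element of $dN$.

Let $S$ be a Sylow $q$-subgroup of $N$ containing $e$, and let $r$ be a prime dividing $|M|$. The number of Sylow $r$-subgroups of $M$ is prime to $q$, so $S$ normalizes one of them, say $R$. Put $B=N_G(R)$. The Frattini argument gives $G=MB$ and $B=(B\cap N)N_B(S)$. Hence $dN$ meets $N_B(S)$, and we may assume that $d$ normalizes both $R$ and $S$.

View $V=Z(R)$ as a nonzero right module over the integral group ring of $S\langle d\rangle$, and set
$$\nu=1+d+\dots+d^{p-1},\qquad \sigma=\sum_{s\in S}s.$$
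As $d^p$ acts trivially on $V$, the elements of $V\nu$ are fixed by $d$, so $V\nu=0$. For $1\leq j<p$ we have $C_S(d^j)=C_S(d)=1$, so the $|S|$ conjugates of $d^j$ under $S$ fill the coset $d^jS$. Consequently
$$\sum_{s\in S}s^{-1}\nu s=|S|+(d+\dots+d^{p-1})\sigma.$$
The left side annihilates $V$. Since $r\neq q$, we obtain
$$V=|S|V\subseteq V\sigma\subseteq C_V(S).$$
Thus $e$ centralizes the nontrivial subgroup $Z(R)$ of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call a $\pi$-element \emph{bad} if its centralizer in $G$ is not open. Such an element has finite centralizer. By Lemma \ref{fc} it is enough to find an open subgroup containing no bad elements. We may assume that bad elements exist, and so $G$ is infinite.

If some $\pi$-element $b$ has infinite order, then $C_G(b)$ is open and each of its elements has infinite centralizer, so this subgroup will do. Assume then that all $\pi$-elements have finite order. A product of elements with open centralizers has open centralizer. Hence every bad element has a power which is bad and of prime power order.

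Let $d$ be a bad element of least order. Then $d$ is a $p$-element for some $p\in\pi$, and $C_G(d^p)$ is open. Choose an open normal subgroup $N$ of $G$ such that $[N,d^p]=1$ and $C_N(d)=1$. We claim that $N$ contains no bad elements.

Otherwise $N$ contains a bad $q$-element $e$ for some $q\in\pi$. Choose an open normal subgroup $M$ of $G$ with $M\leq N$ and $C_M(e)=1$. Since $G$ is infinite, it has an open normal subgroup $K$ properly contained in $M$. Lemma \ref{lift}, applied to the pairs $(d,N)$ and $(e,M)$, shows that $C_{N/K}(d)=1$, that $M/K$ is a $q'$-group, and that $C_{M/K}(e)=1$. This contradicts Lemma \ref{frob} for the group $G/K$, and the theorem follows.
\end{proof}

To justify the comment on (Z) in the introduction, note that Zelmanov's theorem was needed only in Lemma \ref{lift}, to find one nontrivial $y\in S\cap N$ with $\langle d,y\rangle$ finite when $S\cap N\neq1$. Under the hypothesis of Theorem \ref{main}, with $p\in\pi$, we can choose a nontrivial $y\in S\cap N$ with $y^S$ finite. This is clear if $S\cap N$ is finite, and otherwise (Z) supplies an element with infinite, hence open, centralizer. Dietzmann's lemma \cite[14.5.7]{Rob} says that a finite conjugation-invariant set of elements of finite order generates a finite group. So $\langle y^S\rangle$ is finite, and hence so is $\langle d,y\rangle$.

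\section{Proof of Theorem \ref{finite}}

Here we use Schur's theorem that a group whose centre has index $k$ has commutator subgroup of $k$-bounded order \cite[10.1.4]{Rob}. We also use the decomposition $A=C_A(C)\times[A,C]$ for a finite group $C$ acting on a finite abelian group $A$ of coprime order \cite[Corollary 1.6.5]{Kh}.

The first lemma follows the Neumann--Wiegold method, as does its counterpart in \cite{AS2}. The saving comes from making the subgroup $U$ centralize $a$, so that $ua$ is a $\pi$-element whenever $u\in U$ is one.

\begin{lemma}\label{derived}
Under the hypothesis of Theorem \ref{finite}, the order of $H'=[H,H]$ is $n$-bounded.
\end{lemma}

\begin{proof}
Let $X$ be the set of $\pi$-elements of $G$, and take $a\in X$ with $|a^H|$ maximal. Start with $D=\langle a\rangle$. As long as $a^D\neq a^H$, some element of $X$ does not preserve the set $a^D$, and adjoining it to $D$ enlarges this set. We thus reach a subgroup $D$ containing $a$, generated by at most $n$ elements of $X$, such that $a^D=a^H$. Then $U=C_H(D)$ has index at most $n^n$ in $H$. Since $Z(D)=D\cap U$, Schur's theorem shows that $|D'|$ is $n$-bounded. The subgroup $T=\langle [a,h] : h\in H\rangle$ is normal in $H$ and lies in $D'$, so $|T|$ is $n$-bounded too.

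Let $u\in X\cap U$. Then $ua\in X$, and $(ua)^D=ua^D$ has $|a^H|$ elements. By maximality $(ua)^H=ua^D\subseteq uaT$. So both $ua$ and $a$ are central in $H$ modulo $T$, and therefore so is $u$.

For each $p\in\pi$ choose a Sylow $p$-subgroup $S_p$ of $H$ containing one of $U$. The index $[S_p:S_p\cap U]$ is the $p$-part of $[H:U]$. Taking representatives of the nontrivial cosets of $S_p\cap U$ in $S_p$, for all $p\in\pi$, we therefore obtain a set $Y\subseteq X$ with $|Y|\leq n^n$. The $H$-conjugates of the subgroups $S_p$ generate $H$, and each $S_p\cap U$ is central modulo $T$. Hence $H/T$ is generated by its centre and the images of the conjugates of elements of $Y$. There are at most $n^{n+1}$ such images, each with centralizer of index at most $n$. So the centre of $H/T$ has $n$-bounded index, and Schur's theorem bounds $|H'/T|$.
\end{proof}

The next lemma is a weak form of known results on large orbits in coprime actions. In this form it has a very short proof.

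\begin{lemma}\label{orbit}
Let a finite group $L$ act on a finite abelian group $A$ of coprime order, with all orbits of size at most $n$. Then $[L:C_L(A)]\leq n!$.
\end{lemma}

\begin{proof}
Take $a\in A$ with orbit of maximal size, and let $C$ be the kernel of the action of $L$ on this orbit. Then $[L:C]\leq n!$. Both factors of $A=C_A(C)\times[A,C]$ are $L$-invariant, and $a$ lies in the first. So for $b\in[A,C]$ we have $C_L(ab)=C_L(a)\cap C_L(b)$, and maximality gives $C_L(a)\leq C_L(b)$. In particular $C$ fixes $b$, whence $b=1$. Thus $C$ centralizes $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
The $\pi'$-group $G/H$ acts on the abelian $\pi$-group $A=H/H'$. Every element of $A$ is the image of a $\pi$-element of $H$, so all orbits have size at most $n$. By Lemma \ref{orbit} the normal subgroup $N=C_G(A)$ has index at most $n!$. We have $[H,N]\leq H'$ by definition, and equality holds because $H\leq N$. Lemma \ref{derived} bounds the order of this subgroup.
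\end{proof}

\begin{thebibliography}{99}

\bibitem{AS1} C. Acciarri and P. Shumyatsky, \emph{A stronger form of Neumann's BFC-theorem}, Israel J. Math. \textbf{242} (2021), 269--278.

\bibitem{AS2} C. Acciarri and P. Shumyatsky, \emph{Profinite groups with restricted centralizers of $\pi$-elements}, Math. Z. \textbf{301} (2022), 1039--1045.

\bibitem{AS3} C. Acciarri and P. Shumyatsky, \emph{Profinite groups with restricted centralizers of powers}, arXiv:2602.18839 (2026).

\bibitem{dms} E. Detomi, M. Morigi and P. Shumyatsky, \emph{Profinite groups with restricted centralizers of commutators}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 2301--2321.

\bibitem{DS} E. Detomi and P. Shumyatsky, \emph{On the commuting probability for subgroups of a finite group}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{152} (2022), 1551--1564.

\bibitem{go} D. Gorenstein, \emph{Finite Groups}, 2nd ed., Chelsea, New York, 1980.

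\bibitem{Kh} E. I. Khukhro, \emph{Nilpotent Groups and their Automorphisms}, de Gruyter, Berlin, 1993.

\bibitem{bhn} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{rz} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, 2nd ed., Springer, Berlin, 2010.

\bibitem{Rob} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, New York, 1996.

\bibitem{shalev} A. Shalev, \emph{Profinite groups with restricted centralizers}, Proc. Amer. Math. Soc. \textbf{122} (1994), 1279--1284.

\bibitem{tho} J. G. Thompson, \emph{Finite groups with fixed-point-free automorphisms of prime order}, Proc. Nat. Acad. Sci. U.S.A. \textbf{45} (1959), 578--581.

\bibitem{wie} J. Wiegold, \emph{Groups with boundedly finite classes of conjugate elements}, Proc. Roy. Soc. London Ser. A \textbf{238} (1957), 389--401.

\bibitem{zelmanov} E. I. Zelmanov, \emph{On periodic compact groups}, Israel J. Math. \textbf{77} (1992), 83--95.

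\end{thebibliography}

\end{document}
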